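\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tw}{\operatorname{tw}}

\title[Exact Heegaard distances]{Exact Heegaard distances by an intermediate value argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ido, Jang and Kobayashi that every $n\geq 2$ is the distance of a Heegaard splitting of any given genus $g\geq 2$. We then show that the two compression bodies can be prescribed, which includes the case of closed 3-manifolds.
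\end{abstract}

\maketitle

\section{Introduction}

A {\it Heegaard splitting} cuts a compact orientable 3-manifold into two compression bodies along a closed surface. Hempel \cite{He} measured its complexity by the {\it distance}, in the curve complex of that surface, between the curves bounding disks on one side and those bounding disks on the other (see Section \ref{sec-pre}). Adapting an argument of Kobayashi \cite{K}, he proved that the distance is unbounded in each genus $g\geq 2$. This leaves the following question.

\medskip
\noindent
{\bf Question} Do the distances of genus-$g$ splittings skip any integer $n\geq 2$?
\medskip

Ido, Jang and Kobayashi \cite{IJK} showed that they do not. Our aim is a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{IJK}}]\label{thm-1}
Let $n\geq 2$ and $g\geq 2$ be integers. Then some genus-$g$ Heegaard splitting $C_1\cup_S C_2$ into compression bodies has distance exactly $n$.
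\end{theorem}

The proof in \cite{IJK} builds a geodesic in the curve complex step by step, using large subsurface projections to exclude shortcuts, and treats even and odd $n$ separately. Qiu, Zou and Guo \cite{QZG} and Johnson \cite{J} also build geodesics from large projections. We take from these two papers the reduction to a pair of separating curves at distance $n$ (Section \ref{sec-disk}), but we build no geodesic. Instead, we move a separating curve away from its initial position by one Lickorish generator at a time. Once the distance is positive, each move increases it by at most one, so no value $n\geq 2$ is skipped (Section \ref{sec-curves}). Besides Lickorish's theorem, this uses only that the curve complex is connected and has infinite diameter.

The same kind of argument, followed by a power of one Dehn twist, gives a stronger statement. It is not needed for Theorem \ref{thm-1}.

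\begin{theorem}\label{thm-2}
Let $V_1$ and $V_2$ be non-trivial compression bodies of the same genus $g\geq 2$, and let $n\geq 2$. Then $V_1$ and $V_2$ can be glued to form a Heegaard splitting of distance exactly $n$. In particular, the manifold in Theorem \ref{thm-1} can be taken to be closed.
\end{theorem}

\begin{remark}
Theorem \ref{thm-2} covers the particular compression bodies used in \cite{IJK}, which have connected negative boundary. The closed case is \cite[Corollary 1.2]{IJK} and part of \cite[Theorem 1]{QZG}. Both proofs use a bound on subsurface projections of disk complexes \cite{Li,MS} and a separate construction for $n=2$. A version with prescribed boundary is stated without proof in \cite{QZG}.

Our use of generators is modeled on Putman's method for proving connectivity \cite{P}. The inequality behind Theorem \ref{thm-2} (Proposition \ref{prop-twist}) is, for handlebodies, due to Yoshizawa \cite{Y}, who extended work of Casson and Gordon and obtained splittings of exact even distance. We give a short proof of it in the Appendix, where we also reprove that the curve complex has infinite diameter. What we add to this work is the intermediate value argument (Lemmas \ref{lem-step} and \ref{lem-pair}) and a gluing that makes Yoshizawa's inequality sharp for every $n$.
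\end{remark}

\section{Preliminaries}\label{sec-pre}

Throughout, $S$ is a closed connected orientable surface of genus $g\geq 2$. A {\it curve} is an essential simple closed curve in $S$, usually taken up to isotopy, and $N(\cdot)$ denotes a regular neighborhood.

\medskip
\noindent
{\bf Heegaard splittings}

A {\it compression body} $V$ of genus $g$ is obtained from $S\times[0,1]$ by attaching 2-handles to $S\times\{0\}$ and capping off any resulting spheres with balls. We put $\partial_+V=S\times\{1\}=S$ and $\partial_-V=\partial V\setminus\partial_+V$. If $\partial_-V$ is empty, $V$ is a {\it handlebody}. A {\it Heegaard splitting} $C_1\cup_S C_2$ is a union of two compression bodies along $\partial_+C_1=\partial_+C_2=S$.

A {\it meridian} of $V$ is a curve that bounds a disk in $V$. The {\it disk complex} $\D(V)$ is the set of meridians, and $V$ is {\it non-trivial} if $\D(V)\neq\emptyset$. By the usual innermost circle argument, two transverse meridians bound disks that meet only in arcs.

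\medskip
\noindent
{\bf Curve complexes}

The vertices of the {\it curve complex} $\C(S)$ are the curves, and two of them span an edge if they have disjoint representatives. We write $d$ for the edge-path distance, and $d(X,Y)=\min\{d(x,y)\mid x\in X,\ y\in Y\}$ for sets of curves. The {\it distance} of $C_1\cup_S C_2$ is $d(\D(C_1),\D(C_2))$.

The mapping class group $\Mod(S)$ acts on $\C(S)$ by isometries. The complex $\C(S)$ is connected and has infinite diameter (see \cite{He,MM1}, and the Appendix for the latter fact).

\medskip
\noindent
{\bf Lickorish generators}

By Lickorish's theorem (\cite{L}, \cite[Theorem 4.13]{FM}), $\Mod(S)$ is generated by the Dehn twists about the standard non-separating curves
$$a_1,\dots,a_g,\qquad b_1,\dots,b_g,\qquad e_1,\dots,e_{g-1}.$$
Here $a_i$ meets $b_i$ once, $e_i$ meets each of $b_i$ and $b_{i+1}$ once, and all other pairs are disjoint. A {\it generator} will mean one of these twists or its inverse. Put $s=\partial N(a_1\cup b_1)$. This curve separates $S$, with $a_1$ and $a_2$ on opposite sides. We record three facts.

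\begin{itemize}
\item[(L1)] {\it For every generator $\tau$, the curve $\tau(s)$ is disjoint from $a_1\cup a_2$.} Only the twists about $e_1$ move $s$, and they fix $a_1$ and $a_2$.
\item[(L2)] {\it Every generator fixes $a_1$ or $a_2$.} Only the twists about $b_i$ move $a_i$.
\item[(L3)] {\it Every curve $x$ is disjoint from $\varphi(s\cup a_1\cup a_2)$ for some $\varphi\in\Mod(S)$.} This follows from the classification of surfaces. If $x$ is non-separating, take $\varphi(a_1)$ parallel to $x$. Otherwise, send the one-holed tori $N(a_1\cup b_1)$ and $N(a_2\cup b_2)$ to opposite sides of $x$.
\end{itemize}

\section{Disk complexes}\label{sec-disk}

For a separating curve $x$, let $C(x)$ be the compression body with a single 2-handle, attached along $x\times\{0\}$. The following fact is well known.

\begin{proposition}\label{prop-disk}
$\D(C(x))=\{x\}$.
\end{proposition}

\begin{proof}
The core of the 2-handle extends to a disk $D$ bounded by $x$. Cutting $C(x)$ along $D$ gives $F\times[0,1]$, where $F$ is a closed surface with two components, and each component of $F\times\{1\}$ contains exactly one copy of $D$.

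Let $E$ be a disk bounded by a meridian, chosen so that $\partial E$ meets $x$ minimally and $E$ meets $D$ only in arcs. Let $\Delta$ be a subdisk of $E$ cut off by an outermost arc, or $\Delta=E$ if there are no arcs. Since $F\times\{1\}$ is incompressible in $F\times[0,1]$, the loop $\partial\Delta$ bounds a disk $\Gamma\subset F\times\{1\}$. Let $D'$ be the copy of $D$ in the same component as $\Gamma$.

If $\Delta\neq E$, then $\partial\Gamma$ crosses $D'$ in a single arc. The closure of $\Gamma\setminus D'$ is then a bigon between $\partial E$ and $x$, contrary to minimality. So $\Delta=E$. As $\partial E$ is essential in $S$, we have $D'\subset\Gamma$, and thus $\partial E$ is parallel to $x$.
\end{proof}

\section{A pair of separating curves with distance exactly $n$}\label{sec-curves}

In this section we prove the following proposition. It is contained in \cite[Lemma 2.6]{QZG}, where it is derived from the bounded geodesic image theorem of \cite{MM2}.

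\begin{proposition}\label{prop-curves}
For each $n\geq 2$ there is $\varphi\in\Mod(S)$ with $d(s,\varphi(s))=n$.
\end{proposition}

By (L1), a generator moves $s$ a distance at most two. The point is that, because $s$ separates, the triangle inequality can be improved by one.

\begin{lemma}\label{lem-step}
If $\tau$ is a generator and $x\neq s$ is a curve, then $d(x,\tau(s))\leq d(x,s)+1$.
\end{lemma}

\begin{proof}
Let $y$ be the vertex just before $s$ on a shortest path from $x$ to $s$. Then $y$ lies on one side of $s$, so it is disjoint from whichever of $a_1,a_2$ lies on the other side. That curve is also disjoint from $\tau(s)$ by (L1). Hence
$$d(x,\tau(s))\leq d(x,y)+2=d(x,s)+1.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-curves}]
Since $\C(S)$ has infinite diameter, (L3) gives a mapping class $\varphi$ with $d(s,\varphi(s))\geq n$. Choose such a $\varphi$ of least word length. Write $\varphi=\psi\tau$, where $\tau$ is a generator and $\psi$ is shorter, and put $x=\psi^{-1}(s)$. Then
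$$d(x,s)=d(s,\psi(s))\leq n-1\quad\text{and}\quad d(x,\tau(s))=d(s,\varphi(s))\geq n.$$
If $x\neq s$, then $d(x,\tau(s))\leq n$ by Lemma \ref{lem-step}. If $x=s$, then $d(x,\tau(s))\leq 2\leq n$ by (L1). In both cases $d(s,\varphi(s))=n$.
\end{proof}

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Take $\varphi$ as in Proposition \ref{prop-curves}. By Proposition \ref{prop-disk}, the genus-$g$ Heegaard splitting $C(s)\cup_S C(\varphi(s))$ has distance $d(s,\varphi(s))=n$.
\end{proof}

We turn to Theorem \ref{thm-2}. Let $T_c$ denote the Dehn twist about a curve $c$. The next proposition is proved in the Appendix, independently of Sections \ref{sec-disk} and \ref{sec-curves}.

\begin{proposition}\label{prop-twist}
Let each of $X$ and $Y$ be either a single curve or the disk complex of a non-trivial compression body with positive boundary $S$. Let $c$ be a curve with $d(X,c)\geq 2$ and $d(Y,c)\geq 2$. Then, for all sufficiently large $k$,
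$$d(X,T_c^k(Y))\geq d(X,c)+d(Y,c)-2.$$
\end{proposition}

The following lemma plays the role of Proposition \ref{prop-curves}.

\begin{lemma}\label{lem-pair}
Let $V$ be a non-trivial compression body with $\partial_+V=S$, and let $n\geq 2$. There are disjoint curves $z$ and $c$ such that $S\setminus(z\cup c)$ is connected and
$$d(\D(V),z)=n-1,\qquad d(\D(V),c)=n.$$
\end{lemma}

\begin{proof}
Put $X=\D(V)$. We first check that $d(X,\cdot)$ is unbounded, a fact due to Hempel \cite{He}. Filling $\partial_-V$ with handlebodies turns $V$ into a handlebody $H$ with $\partial H=S$. View $H$ as the orientable interval bundle over the non-orientable surface with $g$ crosscaps and one boundary circle, and let $u$ be the core of the annulus over that circle. Then $S\setminus u$ deformation retracts to the orientation double cover of the base, so it is $\pi_1$-injective in $H$. Thus no meridian is disjoint from $u$, that is, $d(X,u)\geq 2$. For any curve $y$ with $d(y,u)\geq 2$, Proposition \ref{prop-twist} now gives $d(X,T_u^k(y))\geq d(y,u)$ for large $k$, and $d(y,u)$ can be arbitrarily large.

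For $\varphi\in\Mod(S)$ put
$$h(\varphi)=\max\{d(X,\varphi(a_1)),\ d(X,\varphi(a_2))\}.$$
By (L3), $h$ takes a value at most $1$ and is unbounded. So there are $\psi\in\Mod(S)$ and a generator $\tau$ with $h(\psi)\leq n-1$ and $h(\psi\tau)\geq n$. By (L2), one of the curves $\psi\tau(a_1),\psi\tau(a_2)$ equals the corresponding $\psi(a_i)$. Call it $z$, and call the other one $c$. Then $d(X,z)\leq n-1$, and hence $d(X,c)\geq n$. Both are equalities, since $z$ and $c$ are disjoint. Finally, $z\cup c$ does not separate $S$, because $a_1\cup a_2$ does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Put $S=\partial_+V_1$ and $X=\D(V_1)$. Lemma \ref{lem-pair} gives a pair $(z,c)$ for $V_1$ and the integer $n$, and a pair $(z',c')$ for $V_2$ and the integer $2$. Both pairs have connected complement, so there is a homeomorphism $f:\partial_+V_2\to S$ with $f(z')=z$ and $f(c')=c$. With $Y=f(\D(V_2))$, we have
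$$d(X,z)=n-1,\qquad d(X,c)=n,\qquad d(Y,z)=1,\qquad d(Y,c)=2.$$
Glue $V_2$ to $V_1$ by $T_c^kf$, with $k$ large. The resulting splitting has distance $d(X,T_c^k(Y))$. This is at least $n$ by Proposition \ref{prop-twist}. It is at most $d(X,z)+d(z,Y)=n$, because $T_c$ fixes $z$.
\end{proof}

\appendix
\section*{Appendix (High powers of a Dehn twist)}

Here we prove Proposition \ref{prop-twist} and deduce that $\C(S)$ has infinite diameter. We use a form of Minsky's twisting number \cite{Mi}; compare \cite[Section 2.4]{MM2}.

Give $S$ a hyperbolic metric and represent curves by geodesics. Fix a curve $c$. Identify the universal cover of $S$ with the upper half-plane so that the imaginary axis covers $c$. Its stabilizer is generated by $\gamma(\zeta)=\lambda\zeta$ for some $\lambda>1$. A geodesic crossing the axis has endpoints $-\lambda^p$ and $\lambda^q$, and we call $t=q-p$ its {\it twist}. The twist is invariant under $\gamma$. The crossing angle $\theta\in(0,\pi/2]$ satisfies
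$$\cos\theta=|\lambda^t-1|/(\lambda^t+1),$$
so $\theta\to0$ as $|t|\to\infty$. For a curve $x$, let $\tw(x)$ be the set of twists of those lifts of $x$ that cross the axis. This set is finite, and it is non-empty exactly when $x$ crosses $c$, that is, when $d(x,c)\geq 2$.

\begin{alemma}\label{lem-tw}
Let $x$ and $y$ be curves that cross $c$.
\begin{enumerate}
\item If $d(x,y)\leq 1$, then $|t-t'|\leq 1$ for all $t\in\tw(x)$ and $t'\in\tw(y)$.
\item For each $k>0$ there are $t\in\tw(y)$ and $t'\in\tw(T_c^k(y))$ with $|t-t'|\geq k-2$.
\end{enumerate}
\end{alemma}

\begin{proof}
(1) Let $\ell$ and $\ell'$ be lifts of $x$ and $y$ with parameters $(p,q)$ and $(p',q')$. Apply a power of $\gamma$ to $\ell'$ so that $p\leq p'<p+1$. Then $\ell'$ equals $\ell$ or lies between $\ell$ and $\gamma(\ell)$, since it crosses neither. Hence $q\leq q'\leq q+1$, and (1) follows.

(2) Let $T_c$ be supported in a thin collar $A$ of $c$. Let $U_-$ and $U_+$ be the components of the preimage of $S\setminus A$ that adjoin the lifted collar of the axis on the left and on the right. The lift of $T_c^k$ that is the identity on $U_-$ commutes with $\gamma$ and equals $\gamma^{\pm k}$ on $U_+$. Its extension to the circle at infinity sends the endpoints of lifts of $y$ to those of lifts of $T_c^k(y)$. It acts on $p$ and $q$ by increasing maps $f_-$ and $f_+$ of $\mathbb{R}$ that commute with translation by $1$. So each of the displacements $f_-(p)-p$ and $f_+(q)-q$ varies by at most $1$.

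Each component of $S\setminus A$ contains a closed geodesic, so $U_-$ and $U_+$ contain complete geodesics. At their endpoints the displacements are $0$ and $\pm k$, respectively. Thus every twist changes by an amount within $2$ of $\pm k$.
\end{proof}

The next lemma is a version of a result of Masur and Schleimer \cite[Section 10]{MS}. We prove it by the familiar surgery on a disk of least intersection (compare \cite{Li,J}).

\begin{alemma}\label{lem-bounded}
Let $V$ be a non-trivial compression body with $d(\D(V),c)\geq 2$. Then the union of the sets $\tw(x)$, for $x\in\D(V)$, is bounded.
\end{alemma}

\begin{proof}
Choose a meridian $m$ that minimizes $|m\cap c|$. This number is not $0$, by hypothesis. It is not $1$, since then $\partial N(m\cup c)$ would be a meridian disjoint from $c$. So $m$ cuts a thin collar of $c$ into at least two rectangles. As $c$ is compact and transverse to $m$, there is $\varepsilon>0$ with the following property: a geodesic that meets $c$ at an angle less than $\varepsilon$ runs lengthwise through these rectangles for at least one full turn around the collar in each direction.

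Suppose that a meridian $x$ meets $c$ only at angles less than $\varepsilon$. Then $x$ crosses $m$. Choose disks bounded by $x$ and $m$ that meet only in arcs. An outermost arc in the first disk cuts off a subarc $w$ of $x$ with $w\cap m=\partial w$. The endpoints of $w$ divide $m$ into arcs $m_1$ and $m_2$. Both loops $w\cup m_i$ bound disks in $V$, and both are essential because geodesics form no bigons. So they are meridians.

If $w$ meets $c$, then by the choice of $\varepsilon$ it lies in one rectangle and joins its two ends. In that case slide $w$ sideways off $c$, keeping its endpoints on $m$. The two meridians $w\cup m_i$ now meet $c$ in $|m\cap c|$ points in total. One of them has at most half of these points, contrary to the choice of $m$.

Therefore every meridian meets $c$ somewhere at an angle at least $\varepsilon$. This bounds one of its twists in terms of $\varepsilon$ and $\lambda$, and Lemma \ref{lem-tw}(1) bounds the others.
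\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-twist}]
Put $r=d(X,c)+d(Y,c)-2\geq 2$. By Lemma \ref{lem-bounded}, all twists of curves in $X\cup Y$ lie in some interval $[-B,B]$. Let $k>2B+r+2$, and suppose that a path of length less than $r$ joins $x\in X$ to $T_c^k(y)$, where $y\in Y$.

If every vertex of the path crosses $c$, then all twists of $T_c^k(y)$ have absolute value at most $B+r$ by Lemma \ref{lem-tw}(1). This contradicts Lemma \ref{lem-tw}(2). So some vertex $v$ satisfies $d(v,c)\leq 1$. Since $T_c$ fixes $c$, the length of the path is at least
$$d(X,v)+d(v,T_c^k(Y))\geq (d(X,c)-1)+(d(Y,c)-1)=r,$$
a contradiction.
\end{proof}

\begin{proof}[Proof that $\C(S)$ has infinite diameter]
There are two curves $x$ and $c$ that fill $S$ \cite[Proposition 3.5]{FM}, which means that $d(x,c)\geq 3$. For any such pair and large $k$, Proposition \ref{prop-twist} with $X=Y=\{x\}$ gives
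$$d(x,T_c^k(x))\geq 2d(x,c)-2>d(x,c).$$
So $d$ has no largest value. This case of the proposition uses only Lemma \ref{lem-tw}.
\end{proof}

\end{document}
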